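\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\title{Triangulated categories have filtered enhancements exactly when they have zigzags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cn}{C}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\DER}{\mathsf{D}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
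\newcommand{\fc}{\mathfrak{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We prove that a triangulated category has a filtered enhancement if and only if copies of it can be glued along an infinite zigzag, and that Schn\"urer's additional axiom holds in every filtered triangulated category. Over every field, we construct a triangulated category which has a filtered enhancement but does not come from a stable derivator, and another one which has no filtered enhancement.
\end{abstract}

\maketitle

\section*{Introduction}

A filtered enhancement, or f-enhancement, of a triangulated category $\T$ is an axiomatic substitute for the category of finitely filtered objects of $\T$. The notion goes back to \cite[Appendix]{Be87}. It is the input for two constructions: the realization functor of a t-structure, and the strong weight complex functor of \cite[\S8.4]{Bo10}. Detailed proofs were supplied in \cite{Sch11} and in the appendix to \cite{PV18}, at the price of an additional axiom F7, and \cite{Sch11} leaves open whether this axiom can be removed. As for existence, \cite[Remark 3.3.4]{Bo10} conjectures that all reasonable triangulated categories have f-enhancements. They exist for algebraic triangulated categories \cite[Appendix]{Ha19}, and they pass to localizations \cite{PV18} and to triangulated subcategories \cite{Lo22}. The most general result known to us is the theorem of Modoi \cite{Mo19} (see also \cite{V18}): the underlying category of a stable derivator has an f-enhancement satisfying F7.

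We strengthen both parts of this theorem. First, F7 follows from the other axioms, in every filtered triangulated category (Theorem \ref{f7}). Second, the derivator can be replaced by a condition which is necessary as well as sufficient: $\T$ has an f-enhancement if and only if some triangulated category contains copies of $\T$ whose morphisms follow the pattern
\[\T\longleftarrow\T\longrightarrow\T\longleftarrow\T\longrightarrow\cdots\]
(Theorem \ref{main}). This quiver has no composable arrows, so a single gluing produces such a zigzag, and a bounded amount of coherence suffices for filtrations of all lengths. For instance, a pretriangulated $A_{14}$-structure in the sense of Rizzardo and Van den Bergh \cite{RV20} is enough (Corollary \ref{sources}).

The resulting class lies strictly between the two obvious candidates. Over every field there is a category with an f-enhancement which embeds in the underlying category of no stable derivator (Theorem \ref{noder}). Over every field there is also a triangulated category without f-enhancement (Theorem \ref{nof}), so the conjecture is false if the word ``reasonable'' is dropped or is read as ``linear over a field''.

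Several ideas are borrowed. Lemma \ref{link} is an instance of the mutations of \cite{Bon89}. The first example uses the method of \cite{RV20}, namely gluing along a functor with a finite amount of coherence. The second is modelled on the triangulation of free $\Z/4$-modules by Muro, Schwede and Strickland \cite{MSS07}; noncommutative local rings with trivial suspension were treated in \cite{Di09}. Twisting the suspension by an automorphism which is invisible on the stable module category is the device of D\'iaz Cabrera and Muro \cite{DM26}, whose example is triangulated by \cite{HL26}. Our obstruction is close in spirit to the good morphisms of triangles of \cite{Nee91}.

\section*{The axiom F7}

We first fix the terminology. Subcategories are full and closed under isomorphisms, triangles are distinguished, and $\Sigma$ is the suspension. We write $\U\perp\V$ if there are no nonzero morphisms from objects of $\U$ to objects of $\V$, and we call $\U$ and $\V$ {\em orthogonal} if $\U\perp\V$ and $\V\perp\U$. Angle brackets denote the generated triangulated subcategory, and $\U*\V$ is the class of all $X$ which fit in a triangle $U\to X\to V\to\Sigma U$ with $U\in\U$, $V\in\V$. A morphism of triangles is {\em middling-good} if it forms the first two rows of a $3\times3$ diagram whose rows and columns are triangles \cite[Definition 2.4]{Nee91}. Two standard facts will be used throughout.
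\begin{enumerate}[{\rm (A)}]
\item If $\U\perp\V$ are triangulated subcategories, then $\langle\U,\V\rangle=\U*\V$, and the triangle above is functorial in $X$. The {\em reflection} $X\mapsto V$ and the {\em coreflection} $X\mapsto U$ are triangle functors adjoint to the inclusions, with kernels $\U$ and $\V$ respectively. The unit $X\to V$ and the counit $U\to X$ are morphisms of triangle functors. See \cite[Chapter 9]{Nee01}.
\item Being middling-good is preserved by triangle functors and by composition with isomorphisms. If $\Hom(\Sigma A,B')=0$, then every morphism from a triangle $A\to X\to B\to\Sigma A$ to a triangle $A'\to X'\to B'\to\Sigma A'$ is middling-good. Indeed, its first square extends to a $3\times3$ diagram by \cite[Proposition 1.1.11]{BBD82}, and this square determines the third component.
\end{enumerate}

An {\em f-category} consists of a triangulated category $\X$, triangulated subcategories $\X(\geq0)$ and $\X(\leq0)$, a triangle autoequivalence $s$, and a morphism of triangle functors $\alpha:\id_\X\Rightarrow s$. With $\X(\geq n)=s^n\X(\geq0)$ and $\X(\leq n)=s^n\X(\leq0)$, the axioms are:
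\begin{enumerate}[{\rm (F1)}]
\item $\X(\geq1)\subseteq\X(\geq0)$ and $\X(\leq0)\subseteq\X(\leq1)$.
\item Each object lies in some $\X(\geq m)$ and in some $\X(\leq n)$.
\item $\X(\geq1)\perp\X(\leq0)$.
\item $\X=\X(\geq1)*\X(\leq0)$.
\item $\alpha(sX)=s(\alpha(X))$ for all $X$.
\item Composition with $\alpha(Y)$ is a bijection $\X(sY,X)\to\X(Y,X)$ whenever $X\in\X(\geq1)$ and $Y\in\X(\leq0)$.
\end{enumerate}
It is an {\em f-enhancement} of $\T$ if $\X(\geq0)\cap\X(\leq0)$ is triangle equivalent to $\T$. A morphism in $\X$ induces a morphism $\varphi:\Delta\to\Delta'$ between the triangles given by F4, and the additional axiom of \cite[\S7.2]{Sch11} reads:
\begin{enumerate}[{\rm (F7)}]
\item For each such $\varphi$, the morphism of triangles $\alpha(\Delta')\varphi:\Delta\to s\Delta'$ is middling-good.
\end{enumerate}

Let $\CP$ and $\CQ$ be triangulated subcategories of a triangulated category $\Y$. We say that $(\CP,\CQ)$ is {\em linked} if $\CQ\perp\CP$ and there are an equivalence $e:\CP\to\CQ$ and an isomorphism $\Y(A,B)\cong\Y(eA,B)$, natural in $A\in\CP$ and $B\in\CQ$. A {\em link} is a morphism isomorphic to one of the maps $A\to eA$ corresponding to identities. The class of all cones of links is denoted by $\Cn(\CP,\CQ)$.

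\begin{lem}\label{link}
Let $(\CP,\CQ)$ be linked and put $\C=\Cn(\CP,\CQ)$.
\begin{enumerate}[{\rm (a)}]
\item $\C$ is a triangulated subcategory, the pairs $(\CQ,\C)$ and $(\C,\CP)$ are linked, and $\Cn(\CQ,\C)=\CP$. The categories $\CP,\CQ,\C$ are triangle equivalent.
\item Let $\CZ$ be a triangulated subcategory orthogonal to one of $\CP,\CQ$, and denote the other one by $\U$. If $(\CZ,\U)$ is linked then so is $(\CZ,\C)$, and if $(\U,\CZ)$ is linked then so is $(\C,\CZ)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A link $A\to eA$ induces bijections $\Y(eA,B)\to\Y(A,B)$ and $\Y(A',A)\to\Y(A',eA)$ for $B\in\CQ$ and $A'\in\CP$. Hence $\C\perp\CQ$ and $\CP\perp\C$. By (A), each $W\in\langle\CP,\CQ\rangle$ is the cone of a map $A\to B$ with $A\in\CP$, $B\in\CQ$. If $\CP\perp W$, the corresponding map $eA\to B$ is invertible by Yoneda's lemma. Thus $\C=\{W\in\langle\CP,\CQ\rangle\mid\CP\perp W\}$, which is triangulated.

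Let $A\to B\to C\to\Sigma A$ and $A'\to B'\to C'\to\Sigma A'$ be triangles on links. The relations $\CQ\perp\CP\perp\C\perp\CQ$ give bijections
\[\Y(B,B')\to\Y(B,C')\leftarrow\Y(C,C')\to\Y(C,\Sigma A')\leftarrow\Y(\Sigma A,\Sigma A').\]
So $B\mapsto C$ and $C\mapsto\Sigma A$ are equivalences which make $(\CQ,\C)$ and $(\C,\CP)$ linked, with links $B\to C$ and $C\to\Sigma A$. They are restrictions of reflections, hence triangle functors.

(b) If $\CZ$ is orthogonal to $\CP$, the natural map $B\to C$ becomes invertible under $\Y(Z,-)$ and $\Y(-,Z)$ for all $Z\in\CZ$. So the equivalence $\CQ\to\C$ identifies the morphisms to and from $\CZ$. If $\CZ$ is orthogonal to $\CQ$, use $C\to\Sigma A$ instead.
\end{proof}

Let $I$ be $\N=\{0,1,\dots\}$ or $\Z$. A {\em chain} in $\Y$ is a sequence $(\Y_n)_{n\in I}$ of triangulated subcategories which generate $\Y$, such that every $(\Y_n,\Y_{n+1})$ is linked and, with $\C_n=\Cn(\Y_n,\Y_{n+1})$,
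\[\Y_m\perp\Y_n\ \text{ and }\ \C_n\perp\Y_m\ \text{ for }m>n,\qquad\Y_m\perp\C_n\ \text{ for }m\leq n.\]
Since $\C_n\subseteq\langle\Y_n,\Y_{n+1}\rangle$, we then have
\begin{equation}\label{orth}
\C_n\perp\Y_m\ \text{ for }m\neq n,\qquad\Y_m\perp\C_n\ \text{ for }m\neq n+1.
\end{equation}
For $S\subseteq I$ put $\Y_S=\langle\Y_n\mid n\in S\rangle$ and $\C_S=\langle\C_n\mid n\in S\rangle$.

\begin{lem}\label{fchain}
In an f-category $\X$, the subcategories $\X_n=\X(\geq n)\cap\X(\leq n)$, $n\in\Z$, form a chain, whose links are the maps $\alpha(A)$ with $A\in\X_n$. Moreover $s\C_n=\C_{n+1}$, $\X(\geq n)=\langle\X_m\mid m\geq n\rangle$ and $\X(\leq n)=\langle\X_m\mid m\leq n\rangle$.
\end{lem}

\begin{proof}
By F5, the axioms F3, F4 and F6 remain valid when $0,1$ are replaced by $n,n+1$. Let $X\in\X(\geq a)\cap\X(\leq b)$. If $a>b$ then $X=0$. Otherwise $X\in\X(\geq a+1)*\X(\leq a)$, and the two outer terms lie in $\X(\geq a+1)\cap\X(\leq b)$ and in $\X_a$. By induction $X\in\langle\X_a,\dots,\X_b\rangle$. With F2 this proves the assertions about generation.

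Let $A\in\X_n$ and $B\in\X_m$. For $m>n$, F6 says that $\X(sA,B)\to\X(A,B)$ is bijective. Hence $(\X_n,\X_{n+1})$ is linked, with $e=s$, and $\C_n\perp\X_m$. For $m\leq n$, the map $\X(B,A)\to\X(B,sA)$ sends $g$ to $\alpha(A)g=s(g)\alpha(B)$, so it is bijective by F6. Hence $\X_m\perp\C_n$. The rest follows from F3 and F5.
\end{proof}

\begin{lem}\label{reflect}
Let $(\Y_n)_{n\in I}$ be a chain in $\Y$, and let $E\subseteq I$ contain no two consecutive integers. There are a reflection $L_E:\Y\to\Y_{I\setminus E}$ and a coreflection $R_E:\Y\to\Y_{I\setminus(E+1)}$, both with kernel $\C_E$. For $A\in\Y_n$, the unit $A\to L_EA$ is a link to $\Y_{n+1}$ if $n\in E$, and is invertible otherwise. The functor $L_E$ restricts to an equivalence $\Y_{I\setminus(E+1)}\to\Y_{I\setminus E}$.
\end{lem}

\begin{proof}
By \eqref{orth} we have $\Y_{I\setminus(E+1)}\perp\C_E\perp\Y_{I\setminus E}$. For $n\in E$ we have $n+1\notin E$ and $n\notin E+1$, and the links give $\Y_n\subseteq\C_n*\Y_{n+1}$ and $\Y_{n+1}\subseteq\Y_n*\C_n$. Therefore $\Y=\C_E*\Y_{I\setminus E}=\Y_{I\setminus(E+1)}*\C_E$ by (A). Both subcategories in the last assertion are identified with $\Y/\C_E$.
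\end{proof}

\begin{thm}\label{f7}
Every f-category satisfies F7.
\end{thm}

\begin{proof}
The idea is to open a gap in the filtration, where F7 is evident, and to close it again one step at a time. Call a finite set $U$ of positive integers {\em good} if $\chi=\alpha(\Delta')\varphi$ is middling-good for every morphism of triangles $\varphi:\Delta\to\Delta'$ such that the first terms of $\Delta,\Delta'$ lie in $\X_U$ and their third terms lie in $\X(\leq0)$. By Lemma \ref{fchain} it suffices to show that every $U$ is good.

If $1\notin U$, the first term of $\Delta$ lies in $\X(\geq2)$ and the third term of $s\Delta'$ lies in $\X(\leq1)$. So $U$ is good by (B).

Now suppose that $n\in U$ and $n+1,n+2\notin U$, and let $U'$ be obtained from $U$ by replacing $n$ with $n+1$. We claim that if $U'$ is good, then so is $U$. Put $S=\Z_{\leq0}\cup U$ and $S'=\Z_{\leq0}\cup U'$, and let $L=L_{\{n\}}$, with unit $u$. The terms of $\Delta,\Delta'$ lie in $\X_S$. The functor $L$ maps $\X_U$ to $\X_{U'}$ and preserves $\X(\leq0)$. Hence
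\[\psi=\alpha(L\Delta')\,L(\varphi):L\Delta\to sL\Delta'\]
is middling-good. By the naturality of $u$ and $\alpha$, we have an equality of morphisms of triangles
\[\kappa:=\psi\,u(\Delta)=s(u(\Delta'))\,\chi:\Delta\to sL\Delta'.\]

The cones of the components of $u(\Delta)$ lie in $\C_n$, so $R_{\{n\}}$ inverts $u(\Delta)$. By (B), $R_{\{n\}}(\kappa)$ is middling-good. The terms of $\Delta$ lie in $\X_S$, those of $sL\Delta'$ lie in $\X_{S'+1}$, and neither $S$ nor $S'+1$ contains $n+1$. So the counit of $R_{\{n\}}$ is invertible on both triangles, and $\kappa$ is middling-good.

Similarly, the cones of the components of $s(u(\Delta'))$ lie in $\C_{n+1}$, so $R_{\{n+1\}}$ inverts this morphism. As $R_{\{n+1\}}(\kappa)$ is middling-good, so is $R_{\{n+1\}}(\chi)$. Neither $S$ nor $S+1$ contains $n+2$, so the counit of $R_{\{n+1\}}$ is invertible on $\Delta$ and on $s\Delta'$. Thus $\chi$ is middling-good, which proves the claim.

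Starting from any $U$, replacements of this kind allow us to move the largest element upwards as far as we wish, then the second largest, and so on. We reach a set which does not contain $1$. Hence $U$ is good.
\end{proof}

The hypothesis F7 can therefore be deleted from \cite[Theorem A.3]{PV18} and \cite[Theorem 1.3]{Sch11}, which become:

\begin{cor}
Let $\T$ be endowed with an arbitrary f-enhancement. The realization functor of a t-structure on $\T$ is a triangle functor, and every bounded weight structure on $\T$ has a strong weight complex functor.
\end{cor}

\section*{The existence of f-enhancements}

A {\em zigzag over} $\T$ is a sequence $(\CP_n)_{n\in\N}$ of triangulated subcategories of some triangulated category such that:
\begin{enumerate}[{\rm (Z1)}]
\item $\CP_0$ is triangle equivalent to $\T$.
\item $(\CP_m,\CP_n)$ is linked if $m$ is odd and $|m-n|=1$.
\item $\CP_m$ and $\CP_n$ are orthogonal if $|m-n|\geq2$.
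\end{enumerate}

\begin{lem}\label{zigchain}
If there is a zigzag over $\T$, then there is a chain $(\Y_n)_{n\in\N}$ with $\Y_0$ triangle equivalent to $\T$.
\end{lem}

\begin{proof}
Put $\D_n=\Cn(\CP_{2n+1},\CP_{2n+2})$ and $\Y_0=\CP_0$. Suppose that we have constructed $\Y_n\subseteq\langle\CP_0,\dots,\CP_{2n}\rangle$ such that $(\CP_{2n+1},\Y_n)$ is linked. Since $\Y_n$ is orthogonal to $\CP_{2n+2}$, the pair $(\D_n,\Y_n)$ is linked by Lemma \ref{link}(b). Define $\Y_{n+1}=\Cn(\D_n,\Y_n)$. The subcategory $\CP_{2n+3}$ is orthogonal to $\CP_{2n+1}$ and to $\Y_n$. Two more applications of Lemma \ref{link}(b) show that $(\CP_{2n+3},\D_n)$, and then $(\CP_{2n+3},\Y_{n+1})$, are linked. So the induction continues.

By Lemma \ref{link}(a), $(\Y_n,\Y_{n+1})$ is linked, $\Cn(\Y_n,\Y_{n+1})=\D_n$, and $\D_n\perp\Y_{n+1}$. We have $\CP_i\perp\CP_l$ whenever $i\leq2n<l$. This gives $\Y_m\perp\D_n$ for $m\leq n$, and also $\D_n\perp\D_j$ for $j>n$. By Z3, $\D_j\perp\Y_n$ for $j>n$. Finally, for $m>n$ we have $\Y_m\subseteq\langle\Y_{n+1},\D_{n+1},\D_{n+2},\dots\rangle$, whence $\Y_m\perp\Y_n$ and $\D_n\perp\Y_m$. Thus the $\Y_n$ form a chain in the subcategory they generate.
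\end{proof}

\begin{lem}\label{chainf}
If $(\Y_n)_{n\in\N}$ is a chain, then $\Y_0$ has an f-enhancement.
\end{lem}

\begin{proof}
Let $L'=L_{2\N}$ and $L''=L_{2\N+1}$, with units $u$ and $v$. On $\X^+=\Y_{2\N}$ define
\[s=L''L',\qquad\alpha(X)=v(L'X)\,u(X):X\to sX.\]
By Lemma \ref{reflect}, $s:\X^+\to\X^+$ is a fully faithful triangle functor which induces equivalences $\Y_{2n}\to\Y_{2n+2}$, and $\alpha$ is a morphism of triangle functors.

We check F5. Naturality gives $L'(\alpha(X))u(X)=u(sX)v(L'X)u(X)$. By the universal property of $u(X)$, it follows that $L'(\alpha(X))=u(sX)v(L'X)$. Hence
\[s(\alpha(X))\,v(L'X)=v(L'sX)\,L'(\alpha(X))=\alpha(sX)\,v(L'X),\]
and the universal property of $v(L'X)$ yields $s(\alpha(X))=\alpha(sX)$.

Next we invert $s$. Let $\X$ have as objects the pairs $(X,m)$ with $X\in\X^+$ and $m\in\N$, and as morphisms
\[\X((X,m),(Y,n))=\varinjlim\nolimits_r\X^+(s^{r-m}X,s^{r-n}Y).\]
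This is a directed union of copies of $\X^+$ along fully faithful triangle functors. So it is triangulated, and it contains $\X^+$ as the copy $m=0$. The functor $s$ extends to a triangle autoequivalence $(X,m)\mapsto(sX,m)$. Because of F5, $\alpha$ extends to $\X$, where it still satisfies F5.

Put $\X_n=s^n\Y_0$ for $n\in\Z$, so that $\X_n=\Y_{2n}$ for $n\geq0$. These subcategories generate $\X$, and $\X_m\perp\X_n$ for $m>n$. Define $\X(\geq0)=\langle\X_n\mid n\geq0\rangle$ and $\X(\leq0)=\langle\X_n\mid n\leq0\rangle$. Then F1--F3 are clear and F4 follows from (A).

By the five lemma and F5, it is enough to verify the bijection in F6 for $Y\in\X_n$ and $X\in\X_m$ with $0\leq n<m$. Here $\alpha(Y)$ is a composite of two links, with cones in $\C_{2n}$ and $\C_{2n+1}$, and $\langle\C_{2n},\C_{2n+1}\rangle\perp\Y_{2m}$. This proves F6.

Finally, let $X\in\X(\geq0)\cap\X(\leq0)$. By (A) there is a triangle $A\to X\to B\to\Sigma A$ with $A\in\X_0$ and $B\in\X(\leq-1)$. Then $B$ also lies in $\X(\geq0)$, so $B=0$. Thus $\X(\geq0)\cap\X(\leq0)=\Y_0$.
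\end{proof}

\begin{thm}\label{main}
The following are equivalent for a triangulated category $\T$:
\begin{enumerate}[{\rm (i)}]
\item $\T$ has an f-enhancement.
\item $\T$ has an f-enhancement satisfying F7.
\item There is a zigzag over $\T$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{f7} gives (i)$\Leftrightarrow$(ii), and Lemmas \ref{zigchain} and \ref{chainf} give (iii)$\Rightarrow$(i).

Let $\X$ be an f-enhancement of $\T$. For $a<b$, F6 shows that $(\X_a,\X_b)$ is linked, the links being composites of maps $\alpha$. By the octahedral axiom, $\C_{a,b}=\Cn(\X_a,\X_b)$ is contained in $\langle\C_a,\dots,\C_{b-1}\rangle$. By \eqref{orth} it is therefore orthogonal to $\X_m$ for $m<a$ and for $m>b$.

Let $c<a<b<d$. It follows that $\C_{a,b}$ and $\C_{c,d}$ are orthogonal. Moreover $(\X_b,\C_{a,b})$ and $(\C_{a,b},\X_a)$ are linked by Lemma \ref{link}(a). Lemma \ref{link}(b), with $\CZ=\C_{a,b}$, then shows that $(\C_{c,b},\C_{a,b})$ and $(\C_{a,b},\C_{a,d})$ are linked. Consequently
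\[\CP_{2i}=\C_{-i,\,i+1},\qquad\CP_{2i+1}=\C_{-i-1,\,i+1}\qquad(i\in\N)\]
is a zigzag, and $\CP_0=\C_{0,1}$ is triangle equivalent to $\X_0\simeq\T$.
\end{proof}

We now apply the criterion. For derivators we follow \cite{Gr13}, and $\0$ denotes the terminal category. If $\DER$ is a stable derivator, then all $\DER(J)$ are triangulated, and restrictions and Kan extensions are triangle functors \cite[Theorem 4.16 and Corollary 4.19]{Gr13}.

An {\em $A_n$-category} over a field is defined like an $A_\infty$-category, using only operations and relations with at most $n$ arguments. It is {\em pretriangulated} if it is closed, up to isomorphism in cohomology, under shifts and cones. We need the following from \cite[Theorems 1.2 and 1.3]{RV20}. If $\fa$ is a pretriangulated $A_n$-category and $n\geq13$, then $H^0(\fa)$ is canonically triangulated. If $n\geq14$, $\fa$ and $\fb$ are pretriangulated $A_n$-categories and $M$ is an $A_n$-bimodule, then the gluing $\fa\amalg_M\fb$ is a pretriangulated $A_{n-1}$-category. Its homotopy category contains $H^0(\fa)$ and $H^0(\fb)$ as triangulated subcategories, $H^0(\fb)\perp H^0(\fa)$, and the bimodule of morphisms from $H^0(\fa)$ to $H^0(\fb)$ is $H^0(M)$.

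\begin{cor}\label{sources}
In each of the following cases, $\T$ has an f-enhancement satisfying F7.
\begin{enumerate}[{\rm (a)}]
\item $\T$ is a triangulated subcategory of $\DER(\0)$, for a stable derivator $\DER$.
\item $\T=H^0(\fc)$, for a pretriangulated $A_{14}$-category $\fc$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Order $Z_n=\{0,\dots,n\}$ by declaring each even number smaller than its odd neighbours. Consider the directed union of the categories $\DER(Z_n)$ along the left Kan extensions, which are fully faithful. Let $\CP_i$ be the essential image of $\T$ under $i_!$. By the pointwise formula for Kan extensions, $\Hom(j_!A,i_!B)=\Hom(A,j^*i_!B)$ is $\T(A,B)$ if $i\leq j$ in $Z_n$, and is zero otherwise. So the $\CP_i$ form a zigzag.

(b) Take $\fa=\fb=\fc^\N$, with componentwise operations, and the bimodule
\[M(A,B)=\prod\nolimits_i\fc(A_i,B_i)\times\prod\nolimits_i\fc(A_i,B_{i+1}).\]
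Let $\CP_{2i+1}\subseteq H^0(\fa)$ and $\CP_{2i}\subseteq H^0(\fb)$ consist of the sequences which are zero objects outside the $i$-th place. They form a zigzag in $H^0(\fa\amalg_M\fb)$.
\end{proof}

Part (a) recovers the theorem of \cite{Mo19}. The next section shows that part (b) goes beyond it.

\section*{An f-enhancement without a derivator}

Let $\DER$ be a stable derivator defined on all small categories. Let $\mathsf B$ be the monoid $(\N,+)$, viewed as a category with one object, and put $\DER_r=\DER(\mathsf B^r)$. Each $X\in\DER_r$ has an underlying object $|X|\in\DER(\0)$, with commuting endomorphisms $x_1,\dots,x_r$; we say that $X$ {\em lifts} these data. On $\Hom(|X|,|Y|)$ we have the operators $\partial_i(g)=x_ig-gx_i$.

\begin{lem}\label{lift}
Let $X,Y\in\DER_r$.
\begin{enumerate}[{\rm (a)}]
\item If $\Hom(|X|,\Sigma^q|Y|)=0$ for $q<0$, then $\DER_r(X,\Sigma^qY)=0$ for $q<0$, and $\DER_r(X,Y)=\bigcap_i\Ker\partial_i$.
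\item If $\Hom(|X|,\Sigma^q|Y|)=0$ for $q\neq0$, and each $\partial_i$ maps $\bigcap_{l<i}\Ker\partial_l$ onto itself, then $\DER_r(X,\Sigma^qY)=0$ for $q\neq0$.
\item If $A\in\DER(\0)$ and $\Hom(A,\Sigma^qA)=0$ for $q<0$, then $A$, with any $r$ commuting endomorphisms, has a lift.
\item If the cone $C$ of a map $u:|X|\to B$ satisfies $\Hom(C,\Sigma^qB)=0$ for all $q$, then $u$ lifts to a morphism in $\DER_r$ with source $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $o^*:\DER_r\to\DER_{r-1}$ forget the last variable. This functor is conservative, and $o^*X$ has a natural endomorphism $x_r$. For $A\in\DER_{r-1}$ we have $o^*o_!A=\coprod_\N A$, with inclusions $\iota_n$, and $x_r\iota_n=\iota_{n+1}$. Given $a\in\End(A)$, let $\delta:o_!A\to o_!A$ be adjoint to $\iota_1-\iota_0a$. Then $o^*\delta$ has components $\iota_{n+1}-\iota_na$, so it is a split monomorphism with cokernel $(a^n)_n:\coprod_\N A\to A$. Hence the cone of $\delta$ restricts to $A$, with $x_r=a$.

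If $(A,a)=(o^*X,x_r)$, the counit $o_!A\to X$ vanishes on $\delta$, and conservativity identifies $X$ with the cone of $\delta$. We obtain a long exact sequence
\[\cdots\to\DER_r(X,Y)\to\DER_{r-1}(o^*X,o^*Y)\xrightarrow{\partial_r}\DER_{r-1}(o^*X,o^*Y)\to\DER_r(X,\Sigma Y)\to\cdots\]
Now (a) and (b) follow by induction on $r$.

For (c), lift $A$ with the first $r-1$ endomorphisms, lift the last one by (a), and take the cone of $\delta$.

For (d), let $u':o^*X\to Y'$ lift $u$ in $\DER_{r-1}$. By (a), the cone of $u'$ has no nonzero maps to the shifts of $Y'$. So $u'x_r=au'$ for some $a\in\End(Y')$. Choose $Y\in\DER_r$ restricting to $(Y',a)$. The exact sequence then lifts $u'$ to a map $X\to Y$.
\end{proof}

\begin{thm}\label{noder}
Over every field $k$ there is a $k$-linear triangulated category $\T$ which has an f-enhancement, but admits no fully faithful triangle functor to the underlying category of a stable derivator.
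\end{thm}

\begin{proof}
{\em Construction.} Put $r=20$ and $F=k(x_1,\dots,x_r)$. Let $\mathcal H$ be the abelian category of complexes $V^0\to\dots\to V^{r-1}$ of $F$-vector spaces of at most countable dimension, and let $\B=\D^b(\mathcal H)$. Let $S_q\in\mathcal H$ be $F$ placed in position $q$, and let $P_q$ be its projective cover, so that $\Hom(P_q,V)=V^q$. There are exact sequences
\[0\to S_{q+1}\to P_q\to S_q\to0\qquad(0\leq q\leq r-2),\]
and $S_{r-1}=P_{r-1}$. Hence $\Ext^q(S_0,V)=H^q(V)$. The iterated connecting map $\Hom(S_{r-1},V)\to\Ext^{r-1}(S_0,V)$ is, up to sign, the projection $V^{r-1}\to H^{r-1}(V)$.

Let $W=F[y_1^{-1},\dots,y_r^{-1}]$, on which $y_i$ acts by multiplication, monomials with a positive exponent being set to zero. The Koszul cochain complex of $y_1,\dots,y_r$ on $W$ lives in degrees $0,\dots,r$, and its only cohomology is $F$ in degree $0$. Let $N\in\mathcal H$ be its part in degrees $0,\dots,r-1$. Then $H^q(N)=0$ for $0<q<r-1$, and the last Koszul differential identifies $H^{r-1}(N)$ with $W$. Let $\xi\in\Ext^{r-1}(S_0,N)$ correspond to $1\in W$, and form the triangle
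\begin{equation}\label{E}
\Sigma^{r-2}N\to E\to S_0\xrightarrow{\xi}\Sigma^{r-1}N.
\end{equation}

Let $F$ act on $S_0$ by scalars, and on $N$ by $x_i\mapsto x_i+y_i$. The latter is possible because the $y_i$ commute and are locally nilpotent. The class $\xi$ is equivariant, since $y_i\cdot1=0$. Since $\Ext^{r-2}(S_0,N)=0$, an endomorphism of $E$ is determined by its effect on $N$ and $S_0$. So we obtain a $k$-algebra map $F\to\End(E)$. The triangle \eqref{E} also shows that $\Hom(E,\Sigma^qE)=0$ for $2-r<q<0$.

Let $\fb$ be the dg category of bounded complexes of projectives in $\mathcal H$. We lift $F\to\End(E)$ to an $A_{r-1}$-morphism $F\to\fb(E,E)$, as in \cite[\S1.4]{RV20}. The first two Taylor coefficients exist because the map is multiplicative. The obstruction to the $j$-th one takes values in $\Hom(E,\Sigma^{2-j}E)$, which is zero for $3\leq j\leq r-1$. Extending to finite sums of shifts gives an $A_{r-1}$-functor $\Phi:\fa\to\fb$, where $\fa$ is the pretriangulated dg category of finite dimensional graded $F$-vector spaces, with zero differential.

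Let $\fc$ be the gluing of $\fa$ and $\fb$ along $\fb(\Phi-,-)$. It is a pretriangulated $A_{18}$-category, so $\T=H^0(\fc)$ has an f-enhancement by Corollary \ref{sources}(b). It contains $\B$ and the object $A=F$ of $\fa$, which has no self-extensions of nonzero degree. The identity of $E$ defines an $F$-equivariant map $u:A\to E$, which induces bijections $\T(E,\Sigma^qE)\to\T(A,\Sigma^qE)$ for all $q$.

{\em There is no derivator.} Suppose that $\T$ is a triangulated subcategory of $\DER(\0)$. By Lemma \ref{lift}(c), the objects $A$, $S_0$ and $P_q$ have lifts $\tilde A,\tilde S_0,\tilde P_q\in\DER_r$, with the $x_i$ acting as scalars. By Lemma \ref{lift}(d), $u$ lifts to a map $\tilde A\to\tilde E$. The bijections above force the endomorphisms of $|\tilde E|=E$ to be the given ones. By Lemma \ref{lift}(a), $E\to S_0$ lifts, so \eqref{E} lifts to a triangle
\[\Sigma^{r-2}\tilde N\to\tilde E\to\tilde S_0\xrightarrow{\tilde\xi}\Sigma^{r-1}\tilde N.\]
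The endomorphisms of $|\tilde N|=N$ are induced by those of $E$, so they are the $x_i+y_i$. In the same way we lift the exact sequences above, one after another, to triangles $\tilde S_{q+1}\to\tilde P_q\to\tilde S_q\to\Sigma\tilde S_{q+1}$, with scalar actions.

On $\Hom(P_q,N)=N^q$, which is a sum of copies of $W$, the operator $\partial_i$ is $y_i$. So Lemma \ref{lift}(b) gives $\DER_r(\tilde P_q,\Sigma^p\tilde N)=0$ for $p>0$. Therefore the iterated connecting map
\[\DER_r(\tilde S_{r-1},\tilde N)\to\DER_r(\tilde S_0,\Sigma^{r-1}\tilde N)\]
is surjective. The underlying map of a preimage of $\tilde\xi$ is an element of $N^{r-1}$ which represents $\pm\xi$ and is killed by all $y_i$. The Koszul differential sends such an element to $0$ rather than to $\pm1$, a contradiction.
\end{proof}

\section*{Categories without f-enhancements}

An f-enhancement singles out certain endomorphisms of triangles. Let $\X$ be an f-enhancement of $\T$, and identify $\T$ with $\X_2$. By \eqref{orth} and (A) we have $\X_{\{0,1,2\}}=\C_{\{0,1\}}*\X_2$. Let $\omega:\X_{\{0,1,2\}}\to\T$ be the reflection, with unit $\eta$. For $n=0,1$, each $M\in\X_{\{n,n+1\}}$ lies in a functorial triangle
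\[M_{n+1}\xrightarrow{i}M\xrightarrow{p}M_n\xrightarrow{d}\Sigma M_{n+1},\qquad M_j\in\X_j,\]
whose image under $\omega$ we denote by $t(M)$.

Let $\Delta$ be a triangle $A\xrightarrow{f}B\xrightarrow{g}C\xrightarrow{h}\Sigma A$ in $\T$. A subring $G\subseteq\End(\Delta)$ is {\em admissible} if it is the image of $\End(M)$ under $t$ and an isomorphism $t(M)\cong\Delta$, for some $M\in\X_{\{1,2\}}$. For $M\in\X_{\{0,1\}}$, the functor $\omega$ inverts $\alpha(M)$, so $t(M)\cong t(sM)$ naturally. Thus the definition may equally be stated with $M\in\X_{\{0,1\}}$.

\begin{lem}\label{adm}
Admissible subrings of $\End(\Delta)$ exist, and any two are conjugate. Each admissible subring $G$ has the following properties.
\begin{enumerate}[{\rm (a)}]
\item If $a\in\End(A)$, $c\in\End(C)$ and $\Sigma(a)h=hc$, then $(a,b,c)\in G$ for some $b$.
\item $G$ contains $(\Theta f,f\Theta,0)$ and $(0,\Phi g,g\Phi)$ for all $\Theta:B\to A$ and $\Phi:C\to B$.
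\item If $(0,b,0)\in G$, then $b=f\Psi g$ for some $\Psi:C\to A$.
\item The triples $(b,c,\Sigma a)$, for $(a,b,c)\in G$, are contained in an admissible subring for the rotated triangle $(g,h,-\Sigma f)$.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $\omega$ restricts to an equivalence $\X_1\to\T$. It is bijective on $\X(X,M)$ for $X\in\X_1$ and $M\in\X_{\{1,2\}}$, because the cone of $\eta(M)$ lies in $\C_1$ and $\X_1\perp\C_1$. So $h$ comes, up to isomorphism, from a map $M_1\to\Sigma M_2$ with $M_j\in\X_j$. The fibre $M$ of this map satisfies $t(M)\cong\Delta$. Likewise, a commutative square between the third maps of $t(M)$ and $t(M')$ comes from a square in $\X$, and hence from a morphism $M\to M'$. This proves (a). It also shows that $t(M)\cong t(M')$ implies $M\cong M'$, whence the conjugacy.

(b) Take the images of $i\Theta\eta(M)$ and $\tilde\Phi p$, where $\tilde\Phi:M_1\to M$ lifts $\Phi$.

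(c) If $\phi\in\End(M)$ induces zero on $M_2$ and on $M_1$, then $\phi=\phi'p$ with $p\phi'p=0$. As $\X_2\perp\X_1$, we get $p\phi'=0$. So $\phi=i\psi p$ for some $\psi$.

(d) Represent $G$ by $M\in\X_{\{0,1\}}$, and write $\eta=\eta(M)$. The octahedral axiom for $\eta i$ gives triangles
\begin{gather*}
M_1\xrightarrow{\eta i}\omega M\xrightarrow{j}M'\xrightarrow{l}\Sigma M_1,\qquad
M\xrightarrow{\eta}\omega M\xrightarrow{j'}Z\xrightarrow{l'}\Sigma M,\\
M_0\xrightarrow{q}M'\xrightarrow{q'}Z\xrightarrow{\Sigma(p)l'}\Sigma M_0,
\end{gather*}
with $qp=j\eta$, $lq=d$, $q'j=j'$ and $l'q'=\Sigma(i)l$. Thus $M'\in\X_{\{1,2\}}$, with $M'_2=\omega M$ and $M'_1=\Sigma M_1$. Applying $\omega$ to $(\eta,q,\id)$ identifies the rotation of $t(M)$ with $t(M')$.

Let $\phi\in\End(M)$, with components $\phi_1,\phi_0$. Extend it to an endomorphism $(\phi,\omega\phi,\phi_Z)$ of the second triangle. Since $\X(\geq1)\perp\X_0$, the map $\phi_Z$ extends uniquely to an endomorphism of the third triangle. This has the form $(\phi_0,\phi',\phi_Z)$, because $\Sigma(p)l'\phi_Z=\Sigma(\phi_0)\Sigma(p)l'$. So $\phi'q=q\phi_0$. Moreover
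\[q'\phi'j=q'j\,\omega(\phi),\qquad\Sigma(i)\,l\phi'=\Sigma(i)\,\Sigma(\phi_1)l.\]
We can cancel $q'$ and $\Sigma(i)$, because $\X(\omega M,M_0)=\X(M',M_0)=0$. Hence $t(\phi')$ is the rotation of $t(\phi)$.
\end{proof}

Now fix a field $k$, and let $K$ be the free skew field over $k$ on $x_1,x_2,\dots$. It is the universal localization of the free algebra $k\langle x_1,x_2,\dots\rangle$ at its full matrices, and it is generated as a skew field by $k$ and the $x_i$ \cite[Chapter 7]{Co06}. Automorphisms of the free algebra extend to $K$. Let $\sigma$ be the involution $x_i\mapsto-x_i$, and put
\[R=K\oplus K\eps,\qquad\eps^2=0,\qquad\eps a=\sigma(a)\eps\quad(a\in K).\]
We write elements of $R$, and matrices over $R$, as $a=a_0+a_1\eps$ with $a_0,a_1$ over $K$.

The map $k\langle x_1,x_2,\dots\rangle\to R$ given by $x_i\mapsto-x_i+\eps$ agrees with $\sigma$ modulo $\eps$. So it inverts the full matrices and extends to $\theta:K\to R$. The formula $\theta(a_0+a_1\eps)=\theta(a_0)-\sigma(a_1)\eps$ defines a $k$-algebra automorphism of $R$.

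Let $\T_\theta$ be the category of right modules $R^n$, $n\in\N$. Let $\Sigma$ fix the objects and apply $\theta$ to the entries of matrices. The candidate triangle
\[\Gamma:\qquad R\xrightarrow{\eps}R\xrightarrow{\eps}R\xrightarrow{\eps}\Sigma R\]
is its own rotation, since $-\theta(\eps)=\eps$. A triple $(a,b,c)$ is a morphism $\Gamma^m\to\Gamma^n$ exactly when $b_0=\sigma(a_0)$ and $c_0=a_0$. For such a triple put
\[\pi(a,b,c)=a_0+(a_1-\sigma(b_1)+c_1)\eps.\]
The rule $(aa')_1=a_0a'_1+a_1\sigma(a'_0)$ shows that $\pi$ respects composition. Substitution in the formula also gives
\begin{equation}\label{pi}
\pi(b,c,\theta(a))=\theta(\pi(a,b,c)),\qquad
\Ker\pi=\{(\Theta\eps,\ \eps\Theta+\Phi\eps,\ \eps\Phi)\},
\end{equation}
where $\Theta$ and $\Phi$ range over matrices over $K$. In particular, $\Ker\pi$ consists of null-homotopic morphisms.

\begin{lem}\label{tri}
The category $\T_\theta$ is triangulated, the triangles being the candidate triangles isomorphic to the direct sum of some $\Gamma^n$ and a contractible one.
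\end{lem}

\begin{proof}
We follow the pattern of \cite{MSS07}. Idempotents split in $\T_\theta$, so the contractible candidate triangles are the direct sums of rotations of $R\xrightarrow{1}R\to0\to\Sigma R$. Our class is closed under rotation in both directions. Row and column operations bring each matrix over $R$ to diagonal form with entries $1,\eps,0$, so each map lies in a triangle. By \cite[Proposition 1.4.6]{Nee01}, it remains to complete each commutative square between the first maps of two triangles to a morphism whose mapping cone is a triangle. Recall that homotopic morphisms have isomorphic mapping cones \cite[\S1.3]{Nee01}.

The functors $\Hom(R,-)$ and $\Hom(-,R)$ send our triangles to exact sequences. Hence the components of the square with contractible source or target can be completed, and the completions are null-homotopic. They only contribute contractible summands to the mapping cone. So we may assume that the square $(a,b)$ goes from $\Gamma^m$ to $\Gamma^n$; thus $b_0=\sigma(a_0)$.

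Using automorphisms $(g,\sigma(g),g)$, with $g$ invertible over $K$, we may assume that $a_0=e$ is diagonal with entries $1$ and $0$. Put $c=e+(\sigma(b_1)-a_1)\eps$. Then $\pi(a,b,c)=\pi(e,e,e)$, so $(a,b,c)$ is homotopic to $(e,e,e)$. The mapping cone of the latter is a sum of copies of $\Gamma$, of $(-\eps,-\eps,\eps)\cong\Gamma$, and of the cone of $\id_\Gamma$, which is contractible.
\end{proof}

\begin{thm}\label{nof}
For every field $k$, the $k$-linear triangulated category $\T_\theta$ has no f-enhancement. Neither has the category of finitely generated free $\Z/4$-modules, with the triangulation of \cite{MSS07}.
\end{thm}

\begin{proof}
In the second category, $\Z/4\xrightarrow{2}\Z/4\xrightarrow{2}\Z/4\xrightarrow{2}\Z/4$ is a triangle. An admissible subring would contain $2\cdot\id=(2,2,2)$ and, by Lemma \ref{adm}(b), also $(2,2,0)$ and $(0,2,2)$. The sum of these is $(0,2,0)$, which contradicts Lemma \ref{adm}(c).

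Suppose that $\T_\theta$ has an f-enhancement. Let $G\subseteq\End(\Gamma)$ be admissible, and put $H=\pi(G)\subseteq R$. By Lemma \ref{adm}(a), the projection $H\to K$ is onto. It is also injective. Indeed, $G$ contains $\Ker\pi$ by Lemma \ref{adm}(b) and \eqref{pi}. So an element of $G$ with $a_0=0$ is congruent modulo $\Ker\pi$ to some $(0,b,0)\in G$, and $b\in\eps R\eps=0$ by Lemma \ref{adm}(c).

Since $\Gamma$ is its own rotation, Lemma \ref{adm}(d), the conjugacy of admissible subrings and \eqref{pi} give $\theta(H)\subseteq uHu^{-1}$ for a unit $u\in R$. Multiplying $u$ by a unit of $H$, we may assume that $u=1+w\eps$ with $w\in K$. Let $h_i=x_i+d_i\eps$ be the element of $H$ over $x_i$. Then $\theta(h_i)$ and $-uh_iu^{-1}$ are elements of $uHu^{-1}$ with the same image in $K$, so they are equal. Comparing the coefficients of $\eps$, we get
\[1=\sigma(d_i)-d_i+wx_i+x_iw\qquad\text{for all }i.\]
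In characteristic $2$ we have $\sigma=\id$, so $wx_i+x_iw=1$. In other characteristics, adding the equation to its image under $\sigma$ gives the same relation with $(w-\sigma(w))/2$ in place of $w$.

In both cases there is $w\in K$ with $wx_i+x_iw=1$ for all $i$. This element lies in the skew subfield generated by $k$ and $x_1,\dots,x_n$, for some $n$. It is therefore fixed by the automorphism which sends $x_{n+1}$ to $x_{n+1}+x_{n+2}$ and fixes the other generators. Applying this automorphism to $wx_{n+1}+x_{n+1}w=1$ yields $1+1=1$, a contradiction.
\end{proof}

\begin{rem}
(a) Lemma \ref{fchain} and the implication (i)$\Rightarrow$(iii) of Theorem \ref{main} do not use the compatibility of $\alpha$ with $\Sigma$. So Theorems \ref{main} and \ref{nof} remain true if $\alpha$ is only required to be a natural transformation.

(b) The number $14$ in Corollary \ref{sources} is inherited from \cite{RV20}, and we do not claim that it is optimal. The morphism spaces of $\T_\theta$ are infinite dimensional over $k$. We have not decided whether a Hom-finite triangulated category over an algebraically closed field, such as the one of \cite{DM26,HL26}, can fail to have an f-enhancement.
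\end{rem}

\end{document}
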